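# The critical modulus of continuity for separated nets in three dimensions.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dymond and Kaluža asked for the threshold modulus of continuity beyond which no separated net in $\mathbb R^d$ can be distinguished from the integer lattice. We locate it for $d=3$. For $\omega(t)=t(\log\frac1t)^\alpha$, every separated net in $\mathbb R^3$ is $\omega$-regular if $\alpha>1$, and some net is $\omega$-irregular if $\alpha<1$. In every dimension $d\ge3$ the critical exponent lies between $\frac{3(d-1)}{2d}$ and $\frac{2(d-1)}d$. The same statements hold for the prescribed Jacobian equation. In particular, for every $d\geq4$ there is a continuous density which is not realisable with modulus $t\log\frac1t$. This answers a question of Dymond and Kaluža in those dimensions.

## 1 Introduction

Burago and Kleiner [5] and McMullen [10] found separated nets in $\mathbb R^d$, $d\ge2$, which are not bilipschitz equivalent to $\mathbb Z^d$. McMullen also showed that all nets become equivalent under homogeneous bi-Hölder bijections. Dymond and Kaluža [6] introduced the following notion to study the range between these results.

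**Definition 1.1.** A separated net $X\subseteq\mathbb R^d$ is *$\omega$-regular* if there are a bijection $F\colon X\to\mathbb Z^d$ and $K,a>0$ such that both $G=F$ and $G=F^{-1}$ satisfy
$$|G(x)-G(x')|\le KR\,\omega\big(|x-x'|/R\big)$$
for all $R>0$ and all $x,x'\in B(0,R)$ in the domain of $G$ with $|x-x'|<aR$. Otherwise $X$ is *$\omega$-irregular*.

For $\alpha>0$ and small $t$, write $\omega_\alpha(t):=t(\log\frac1t)^\alpha$. The main theorem of [6] gives $\omega_\alpha$-irregular nets for a small unspecified $\alpha$. That paper names a sharp threshold as the goal of the subject, and conjectures that irregular nets exist exactly for the moduli which are smaller than all Hölder moduli. Inoquio-Renteria and Viera [7] later proved logarithmic regularity for nets whose density fluctuations decay at a prescribed rate. See [14] for a recent survey.

We determine the critical exponent in three dimensions.

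**Theorem 1.2.** *If $\alpha>1$, every separated net in $\mathbb R^3$ is $\omega_\alpha$-regular. If $\alpha<1$, there is an $\omega_\alpha$-irregular separated net in $\mathbb R^3$.*

In higher dimensions the critical exponent is strictly larger.

**Theorem 1.3.** *Let $d\ge4$. If $\alpha>\frac{2(d-1)}d$, every separated net in $\mathbb R^d$ is $\omega_\alpha$-regular. If $\alpha<\frac{3(d-1)}{2d}$, there is an $\omega_\alpha$-irregular separated net in $\mathbb R^d$.*

Thus, for $d\ge3$, one implication of the conjecture in [6] holds and the other fails.

### The continuous setting.

A density $\rho$ on $I^d:=[0,1]^d$ is *bi-$\omega$ realisable* if there is an injection $f\colon I^d\to\mathbb R^d$ such that $f$ and $f^{-1}$ have modulus of continuity $O(\omega)$ and
$$|f(E)|=\int_E\rho\qquad\text{for all Borel sets }E. \tag{1.1}$$
Hölder solutions were constructed by Rivière and Ye [13] and in [10].

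**Theorem 1.4.** *Let $d\geq3$.*

1. *There is a continuous $\rho\colon I^d\to(0,\infty)$ which is not bi-$\omega_\alpha$ realisable for any $\alpha<\frac{3(d-1)}{2d}$.*
2. *Every measurable density bounded away from $0$ and $\infty$ is bi-$\omega_\alpha$ realisable for all $\alpha>1$ if $d=3$, and for all $\alpha>\frac{2(d-1)}d$ if $d\geq 4$.*

Question 5.1 of [6] asks for a continuous density which is not realisable with modulus $t\log\frac1t$. In [7] it is suggested that this modulus always suffices. Since $\frac{3(d-1)}{2d}\ge\frac98$ for $d\ge4$, Theorem 1.4 provides such a density in all these dimensions.

We do not decide the endpoint $\alpha=1$ in $\mathbb R^3$ or the exact exponent for $d\ge4$, and we do not treat the plane.

### Outline of the method.

An efficient solution of (1.1) expands $d-1$ directions by a factor $\lambda$ and contracts the remaining one. The curves in the contracted direction, which we call *fibres*, can be reparametrised cheaply. The task is therefore to give neighbouring fibres nearly equal mass.

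Over $N$ scales, the fibres can be bent by an angle of about $\sigma=N^{-1/2}$ per scale. We show that, however they are bent, some density leaves a mass discrepancy $\sigma^{-2}$. In $\mathbb R^3$, vector balancing attains this value. The discrepancy tilts the image by $\sigma^{-2}\lambda^{-d}$, and this must again be at most $\sigma$. Hence $\lambda^d=\sigma^{-3}$, and the inverse stretches by $\lambda^{d-1}=N^{3(d-1)/2d}$.

The lower bound keeps the increment strategy of [5, 6]. It replaces the stretch of a segment by a convex function of three nested minors, and it uses the weak continuity of minors [1]. A different energy increment argument was recently used by Suragan [15] for Sobolev solutions. The upper bound uses Banaszczyk's theorem [2], Moser's method [11], and perturbations modelled on the twists of Nash [12] and the corrugations of Kuiper [8].

## 2 Preliminaries and Notation.

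We write $\Theta_\sharp\phi$ for the pushforward of a density $\phi$ by $\Theta$. Both main proofs involve a small $\delta>0$ and a large integer $N$. The notation $X\lesssim Y$ allows a constant factor independent of $N$. The notation $X\lessapprox Y$ means $X\lesssim N^{C\delta}Y$, with $C$ depending only on $d$.

Banaszczyk's theorem [2] says that any finite family of vectors of norm at most $1/5$ in $\mathbb R^n$ has a signed sum in any given convex body of standard Gaussian measure at least $1/2$. We combine it with dyadic rounding as in [9].

**Lemma 2.1.** *Let $T\geq2$. Let $v_1,\dots,v_T$ be independent random vectors of mean zero and norm at most $1$ in a separable Hilbert space, and let $\phi_1,\dots,\phi_T$ be unit vectors. Then some outcome satisfies*
$$\Big|\Big\langle\sum_{i\le j}v_i,\phi_k\Big\rangle\Big|\le C(\log T)^{3/2}\qquad\text{for all }j,k.$$

*Proof.* Project onto the span of the $\phi_k$. Replace $v_i$ by the tuple $(v_i\mathbf 1_{i\in I})_I$, indexed by the dyadic intervals $I$. These tuples, and the $T^2$ functionals in question, have norm $O(\sqrt{\log T})$. By Banaszczyk's theorem, any finite family of differences of such tuples can be signed so that all the functionals are $O((\log T)^{3/2})$.

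For large $M$, take $2^M$ samples of each $v_i$ whose average has norm at most $1/T$. Pair the samples of each $v_i$, and use the signs to retain one from each pair. Repeat until one sample of each remains. When $2^m$ samples are halved, the functionals of the averages change by $O(2^{-m}(\log T)^{3/2})$. Sum over $m$. ∎

## 3 Proof of Main Results.

The theorems follow from two propositions, proved in Sections 4 and 5. Put $\theta:=3$ if $d=3$ and $\theta:=4$ if $d\ge4$.

**Proposition 3.1.** *Let $d\ge3$, $0<\beta<\frac{3(d-1)}{2d}$ and $\varepsilon>0$. For all large $N$ there is a continuous $\rho\colon I^d\to[1-\varepsilon,1+\varepsilon]$, equal to $1$ near $\partial I^d$, with the following property. For $L=N^\beta$ and $r_0=\exp(-N\log^4N)$, no continuous injective solution of (1.1) satisfies*
$$|f(x)-f(x')|\le L(|x-x'|+r_0),\qquad |x-x'|\le L(|f(x)-f(x')|+r_0) \tag{3.1}$$
*for all $x,x'$.*

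**Proposition 3.2.** *Let $d\ge3$ and $\alpha>\frac{\theta(d-1)}{2d}$. Let $\rho$ be measurable on $\mathbb R^d$ and bounded away from $0$ and $\infty$. There is a homeomorphism $f$ of $\mathbb R^d$ which fixes $0$, solves (1.1), and satisfies*
$$C^{-1}\Big(\log\frac{4R}{|x-x'|}\Big)^{-\alpha}\le\frac{|f(x)-f(x')|}{|x-x'|}\le C\Big(\log\frac{4R}{|x-x'|}\Big)^{\alpha} \tag{3.2}$$
*for all $R>0$ and distinct $x,x'\in B(0,R)$.*

*Proof of Theorem 1.4.* Choose $\beta_j\uparrow\frac{3(d-1)}{2d}$, small $\varepsilon_j\to0$ and rapidly increasing $N_j$. Place the densities of Proposition 3.1 in disjoint cubes of side $N_j^{-2}$, and put $\rho=1$ elsewhere. This density is continuous. A bi-$\omega_\alpha$ solution, rescaled on the $j$-th cube, satisfies (3.1) with $L=O((N_j\log^4N_j)^\alpha)$. If $\alpha<\frac{3(d-1)}{2d}$, this is impossible for large $j$.

For the second part, extend $\rho$ by $1$ and apply Proposition 3.2. ∎

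*Proof of Theorems 1.2 and 1.3.* By [6, Lemmas 2.5 and 3.4], if every separated net in $\mathbb R^d$ is $\omega_\alpha$-regular, then every measurable density on $I^d$ bounded away from $0$ and $\infty$ is bi-$\omega_\alpha$ realisable. So Theorem 1.4 yields the irregular nets.

For regularity we follow [10]. Given $X$, let $\rho=1/|V_x|$ on the Voronoi cell $V_x$ of each $x\in X$, and take $f$ from Proposition 3.2. The sets $f(V_x)$ and the unit cubes centred on $\mathbb Z^d$ form two locally finite tilings by sets of volume one. Hall's theorem gives a bijection $F\colon X\to\mathbb Z^d$ such that $f(V_x)$ meets the cube at $F(x)$.

By (3.2), $|f(x)|\asymp|x|$, and both $f$ and $f^{-1}$ satisfy the inequality of Definition 1.1. The cells have bounded diameter and both nets are separated. Hence $F$ and $F^{-1}$ satisfy it too. ∎

## 4 Geometric properties of coarsely bilipschitz mappings.

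We prove Proposition 3.1. Put
$$p:=1+\delta,\qquad\sigma:=N^{-1/2},\qquad\iota:=N^{-A},\qquad P:=\iota^{-100d^2},$$
where $A$ is much larger than all exponents $C=C(d)$ below. An error is *negligible* if it is $O(\iota^{1/4})$.

A *frame* is a system of orthonormal linear coordinates. We write it as $(x_0,x_1,x_2,x_3)\in\mathbb R^{d-3}\times\mathbb R^3$ in the domain and $(y_0,y_1,y_2,y_3)$ in the target. Let $K_r$ be a radial non-negative mollifier of radius $r$.

### 4.1 The density.

A *pattern* consists of a domain frame and powers of two $R_1\in[\iota,N]$, $R_2\in[N^{2\delta},N]$. Put $n_i:=\lceil N^{-\delta}R_i\rceil$ and $T:=n_1n_2$. Let $\xi_1,\dots,\xi_T$ enumerate the vectors
$$2\pi\lfloor N^\delta\rfloor\,(k_1/R_1,\;k_2/R_2),\qquad k_i\in\mathbb Z,\quad 0\le k_1<n_1,\quad n_2\le k_2<2n_2 .$$
They are bounded, and their second entries are comparable to $1$. Fix a bump $0\le b\le1$ supported in $(0,1)$, and put
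$$\varphi(x):=\sum_{j=1}^Tb_j(x_3)\cos\big(\xi_j\cdot(x_1,x_2)\big),\qquad b_j(t):=b(t/R_2-j).$$
Extend $\varphi$ periodically in $x_3$ from $[-TR_2,3TR_2]$.

Choose at most $P^{1/10}$ patterns so that, for each $R_1,R_2$, their frames are $\iota$-dense. After a perturbation, the $x_3$-axes of distinct patterns make angles of at least $P^{-1/10}$.

Let $r_i:=P^{-6i}$ for $1\le i\le N\log^2N$. Let $Z_1$ consist of the centre of $I^d$. Let $Z_{i+1}$ be the set of points of $B(Z_i,\frac32r_i)$ at which $x_3\in Pr_{i+1}\mathbb Z$ for some pattern. The sets $U_i:=B(Z_i,2r_i)$ decrease. The *slabs* of a pattern in generation $i$ are given by
$$x_3\in(r_i/P)\mathbb Z+[0,r_i/P^2].$$

At a point of $U_i\setminus U_{i+1}$ lying in the generation $i$ slabs of exactly one pattern, set
$$\rho(x):=1+N^{-\delta}\varphi(P^3x/r_i). \tag{4.1}$$
Set $\rho=1$ at all other points. Finally mollify at scale $r_0$; this has no effect on the estimates below.

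For $c\in Z_i$ and a pattern, let $\mathbb E$ be the average over its slabs with weight $K_{r_i}(\cdot-c)$. The other slabs and $U_{i+1}$ have $\mathbb E$-measure $O(P^{-1/2})$. Outside them, (4.1) holds.

From now on suppose that $f$ satisfies (1.1) and (3.1), and put $g:=f^{-1}$.

### 4.2 Weak minors.

Write $f_r:=K_r*f$ and $g_r:=K_r*g$. For $r\ge r_0$ these are $O(L)$-Lipschitz near the centre of the cube and its image. For a constant $d$-form $\varpi$ on $\mathbb R^d\times\mathbb R^d$, define the *weak minor*
$$\varpi_r:=K_r*\big((\mathrm{id},f_{r_0})^*\varpi/dx\big).$$
We use three facts.

**(W1)** Let $\phi(x,y)$ be bounded by $1$, be $1/s$-Lipschitz, and be supported above a ball $B$ of radius at least $s\geq r$. Then
$$\int\phi(x,f(x))\,\varpi_r\,dx,\qquad\int_{\operatorname{graph}f_r}\phi\varpi,\qquad\int_{\operatorname{graph}g_r}\phi\varpi$$
agree up to $N^C(r/s)|B|$, when the graphs are suitably oriented. Indeed, $g_r\circ f_r$ is within $O(L^2r)$ of the identity, and Stokes' theorem applies to the straight-line homotopies between the graphs. In particular, we may integrate weak minors by parts.

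**(W2)** Weak minors of order $d$ equal $\pm K_r*\rho$ up to negligible error. Those of order $d-1$ are $O(L)$, because on the graph of $g_{r_0}$ they are first derivatives. The others are $O(L^d)$.

**(W3)** If $\varpi$ contains the factor $dx_3$ and $r\le s/P$, then $\varpi_s(c)$ is, up to negligible error, the $K_s(\cdot-c)$-weighted average of $\varpi_r$ over any equally spaced family of hyperplanes $\{x_3=\text{const}\}$ with spacing at most $s/P$. Indeed, Stokes' theorem compares the integrals over two nearby hyperplanes, so the integral in $x_3$ can be replaced by a Riemann sum.

When studying generation $i$, we take $r_i/P^3$ as the unit of length. All weak minors are then evaluated at scale $1/P$, unless stated otherwise.

The next lemma is an isoperimetric inequality for weak minors. Let $\nu,\zeta,\pi$ be tuples of $d-m$, $m$ and $m$ coordinates of $\mathbb R^d\times\mathbb R^d$, where $m\ge2$. Let $\int^*$ denote the integral $dx$ over the set where $\nu(x,f(x))$ lies in a given cube of side $\iota$, divided by $\iota^{d-m}$. Let $\chi(\zeta)$ equal $1$ on a cube of side between $\frac12$ and $1$, and decay linearly to $0$ within distance $\iota$ of that cube in the maximum norm. Call the forms $d\nu\wedge d\zeta_i\wedge\bigwedge_{k\ne j}d\pi_k$ the *lower minors*.

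**Lemma 4.1.** *Suppose that $\int^*|\nabla\chi|\le N^C$ and that the relevant piece of the graph has no boundary apart from that cut out by $\nu$ and $\zeta$. Then, up to negligible error,*
$$\Big|\int^*\chi\,d\nu\wedge d\pi\Big|\lesssim\Big(\int^*|\nabla\chi|\sum|\text{lower minors}|\Big)^{m/(m-1)}.$$

*Proof.* Let $D_s(\nu,\pi)$ be the degree of $(\nu,\pi)$ on the part $\{\chi>s\}$ of the mollified graph. Average it over $s\in(0,1)$ and over $\nu$, and mollify in $\pi$ at scale $\sqrt\iota$. Call the result $\tilde D(\pi)$.

The true minors are at most $N^C$. Thus $\|D_s(\nu,\cdot)-\tilde D\|_1\le N^C\sqrt\iota$ on average. Since $D_s$ is integer valued,
$$\int|\tilde D|\lesssim\int|\tilde D|^{m/(m-1)}+N^C\sqrt\iota .$$
By Stokes' theorem and (W1), $\int|\nabla\tilde D|$ is bounded by the integral on the right of the lemma. The left side is $|\int\tilde D|$. Apply the Sobolev inequality. ∎

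Consider in particular a *cell*, where $\nu$ lies in an $\iota$-cube and $\zeta$ in a unit cube, and let its volume be $V\iota^{d-m}$. Suppose that $d\nu\wedge d\pi=\Delta(1+o(1))$ in the mean on the cell, and that the lower minors have mean absolute value at most $B$. Choosing the side length of $\chi$ by averaging gives
$$\Delta^{m-1}\lesssim B^mV. \tag{4.2}$$
We use this only when $\Delta,B,V\in[N^{-C},N^C]$.

### 4.3 A stable generation.

Given frames, write $[h_1,h_2,h_3]$ for the weak minor of $dy_0\wedge dh_1\wedge dh_2\wedge dh_3$. Put
$$M_0:=[x_1,x_2,x_3],\qquad M_1:=[y_1,x_2,x_3],\qquad M_2:=[y_1,y_2,x_3].$$
These are nested minors of orders $d-3$, $d-2$ and $d-1$, and (W3) applies to all three. For $d=3$ we have $M_0=1$.

Let $m_j^{(i)}$ be the supremum of $|M_j|$ at scale $r_i$, over $Z_i$ and all frames. By (W3), up to negligible errors, it is non-decreasing in $i$, and $m_j^{(i+1)}$ bounds $|M_j|$ at the working scale throughout $B(Z_i,r_i)$.

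Lemma 4.1, with $\nu,\zeta$ domain coordinates, bounds minors of order $m$ by the power $m/(m-1)$ of those of order $m-1$. Starting from (W2), we get $1\lesssim m_j^{(i)}\le N^C$ for $i\ge4$. Hence there are $N$ consecutive generations in which each $m_j^{(i)}$ stays within a factor $2$ of a number $m_j$. These numbers satisfy
$$m_2\lesssim L,\qquad m_1\gtrsim m_2^{(d-2)/(d-1)}. \tag{4.3}$$

We distinguish two cases.

- **Case A:** $m_0m_2\ge m_1^2$. Put $\epsilon_0=1$ and $\epsilon_1=\epsilon_2=N^{-\delta}$.
- **Case B:** $m_0m_2<m_1^2$. Put $\epsilon_1=1$ and $\epsilon_0=\epsilon_2=N^{-\delta}$.

Consider the convex function
$$\Phi:=\sum_{j=0}^2\epsilon_j|M_j/m_j|^p .$$
Let $V_i$ be its supremum at scale $r_i$, over $Z_i$ and all frames. These numbers are bounded, so for one of our generations $V_{i+1}\le V_i+O(\sigma^2)$.

Choose a point and frames attaining $V_i$ up to negligible error. Let $\mu_j$ be the values of $M_j$ there. After reflections, $\mu_j\ge0$ and $f$ preserves orientation. We have $\mu_0\asymp m_0$ in Case A and $\mu_1\asymp m_1$ in Case B.

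We may take the domain frame to be that of a pattern, with $R_1,R_2$ to be specified. Let $\Phi_{\rm lin}$ be the tangent affine function of $\Phi$ at $(\mu_j)$, and put
$$\mathfrak d:=V_i+C\sigma^2-\Phi_{\rm lin}(M_0,M_1,M_2).$$
By (W3), $\mathbb E\mathfrak d\lesssim\sigma^2$. By (W3) and Jensen's inequality, the minors $M_j'$ in *any* frames satisfy, pointwise,
$$\Phi(M_0',M_1',M_2')-\Phi_{\rm lin}(M_0,M_1,M_2)\le\mathfrak d. \tag{4.4}$$
In particular $\mathfrak d\ge0$.

Put $w_j:=\epsilon_j(\mu_j/m_j)^p$ and $\mu_j^*:=\max\{\mu_j,\sigma^2m_j\}$. Call $j$ *faint* if $w_j\le\sigma^2N^{20\delta}$. For faint $j$ we have $\mu_j^*\lessapprox\sigma^2m_j$, and we put $\sigma_j:=1$. Otherwise $\mu_j^*=\mu_j$, and we put
$$\sigma_j:=\sigma/\sqrt{w_j}\le N^{-10\delta},\qquad e_j:=\sqrt{\mathfrak d/w_j}+\mathfrak d/w_j .$$

**Lemma 4.2.** *The following inequalities hold whenever the indices involved are not faint:*
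$$|M_j-\mu_j|\lesssim\mu_je_j,$$
$$|[y_2,x_2,x_3]|+|[y_1,x_1,x_3]|\lesssim\mu_1e_1,\qquad|[y_1,y_3,x_3]|+|[y_1,y_2,x_2]|\lesssim\mu_2e_2,$$
$$|[y_1,x_*,x_1]|\lesssim\mu_1e_2,\quad\text{where}\quad x_*:=\frac{w_1x_2+w_2(\mu_1/\mu_2)y_2}{w_1+w_2}.$$
*Moreover, for any $j$, if a change of frames preserves $|M_k|$ for both $k\ne j$, then*
$$\epsilon_j|M_j'/m_j|^p\lesssim w_j+\mathfrak d. \tag{4.5}$$
*If one further $|M_k|$ is allowed to change, add $w_k$ on the right.*

*Proof.* The function $|v|^p$ on $\mathbb R^2$ exceeds its tangent function at $(1,0)$ by at least a constant times $\min\{s^2,s^p\}$, where $s=|v-(1,0)|$. A rotation of $(x_1,x_2)$ or of $(y_1,y_2)$ changes only $M_1$. A rotation of $(x_2,x_3)$ or of $(y_2,y_3)$ changes only $M_2$. Optimising these rotations in (4.4) gives the first two lines.

The $j$-th term of $\Phi_{\rm lin}$ is $O(w_j+\mathfrak d)$ by the same convexity bound. This gives (4.5).

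A rotation of $(x_1,x_3)$ changes both $M_1$ and $M_2$. Here we bound $\Phi$ below by $\Phi_{\rm lin}$ in (4.4). With $u:=[y_1,x_*,x_3]/\mu_1$ and $v:=[y_1,x_*,x_1]/\mu_1$, this gives
$$\sqrt{u^2+v^2}-u\lesssim\mathfrak d/(w_1+w_2).$$
Since $|u|\lesssim1+\mathfrak d/(w_1+w_2)$, it follows that $|v|\lesssim e_2$. ∎

We next find regions in which each fibre appears only once. Let $D$ be a box in the variables $y':=(y_0,y_1,y_2)$ and let $I$ be an interval, with prescribed side lengths in $[\iota,N^C]$. Let $J$ have length $\iota^{-10d}$. A *column* is a set
$$\mathcal C=\{y'\in D,\ y_3\in J,\ x_3\in I\}.$$
We write $\langle\cdot\rangle$ for the mean over $\mathcal C$. When regarding $x$ as a function of $y$, we use $g_r$ with $r=P^{-1/2}$.

**Lemma 4.3.** *If $2$ is not faint, there is a column with $\langle\mathfrak d\rangle\lesssim\sigma^2$ on which (4.1) holds outside a negligible proportion. On the bottom face of $D\times J$ the function $x_3$ lies below $I$, and on the top face it lies above $I$. Also $|\mathcal C|=(1+o(1))|D||I|/\mu_2$. We may require $I$ to be a period interval of the pattern.*

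*Proof.* Tile the slabs by columns, translating the tiling at random in $y$. Call a point exceptional if (4.1) fails there, if $y_3$ is within $1$ of an end of $J$, or if another defining coordinate is within $\iota^{10d}$ of an end of its range. Exceptional points have expected $\mathbb E$-measure $O(\iota^{9d})$.

Let $\mathcal C^+$ be the column with $I$ tripled. By averaging, some non-empty $\mathcal C$ has $|\mathcal C^+|\lesssim|\mathcal C|$, mean of $\mathfrak d$ on $\mathcal C^+$ at most $O(\sigma^2)$, and exceptional proportion $O(\iota^{9d})$ in $\mathcal C^+$. The last property lets us use sharp cut-offs in (W1).

On the graph of $g_r$, the minor $M_2\,dx$ corresponds to $\partial_{y_3}x_3\,dy$. Integration in $y_3$ therefore gives $\mu_2|\mathcal C^+|\lesssim|D||I|$. If an end face contained a point with $x_3\in2I$, the exceptional set would have volume at least $(\iota/N^C)^d$, which is too large. So each end face lies entirely above or entirely below $I$. Since $\langle M_2\rangle=(1+o(1))\mu_2>0$, the same integration gives the remaining assertions. ∎

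**Lemma 4.4.**

- *(a) If $1$ is not faint, then $\mu_1\lessapprox(\mu_2^*)^2$.*
- *(b) If $2$ is faint and $0$ is not, then $\mu_0^2\lessapprox(\mu_1^*)^3$.*
- *(c) If neither $0$ nor $2$ is faint, then $\mu_0\mu_2\lessapprox(\mu_1^*)^2$.*
- *(d) If $1$ is not faint, then $\mu_1^{d-3}\lessapprox(\mu_0^*)^{d-2}$.*

*Proof.* Apply (4.2) on a cell where $\mathfrak d$ has mean $O(\sigma^2)$, with the following coordinates.

| | $\nu$ | $\zeta$ | $\pi$ | $V$ |
|---|---|---|---|---|
| (a) | $y_0,y_1$ | $y_2,y_3$ | $x_2,x_3$ | $\asymp1$ |
| (b) | $y_0$ | $y_1,y_2,y_3$ | $x_1,x_2,x_3$ | $\asymp1$ |
| (c) | $y_0,x_3$ | $y_1,y_2$ | $x_1,x_2$ | $\asymp1/\mu_2$ |
| (d) | $x_2,x_3$ | $x_0,x_1$ | $y_0,y_1$ | $1$ |

In (c) the cell is a column from Lemma 4.3. In each row, (4.5) bounds the means of the lower minors by $N^{C\delta}\mu_j^*$ for the appropriate $j$. Statement (d) is trivial when $d=3$. ∎

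### 4.4 Plane waves cannot be cancelled.

Suppose that $1$ and $2$ are not faint. Put
$$S:=\frac{\mu_1^2}{\mu_0^*\mu_2},\qquad\bar\sigma:=\max\{\sigma_1,\sigma_2\},\qquad\tilde\sigma:=\max\{\sigma_0,S\sigma_1,\bar\sigma\}.$$

**Lemma 4.5.** $\ \mu_2^4/\mu_1^2\gtrapprox\sigma_2^{-2}\,\bar\sigma^{-3}\,\tilde\sigma^{-1}$.

*Proof.* Use the pattern with $R_1\asymp N^{-2\delta}/\tilde\sigma$ and $R_2\asymp N^{-2\delta}/\bar\sigma$. Then
$$T\gtrapprox(\bar\sigma\tilde\sigma)^{-1},\qquad\sigma_2\sqrt T\lesssim N^{-2\delta}.$$
Normalise by
$$\eta_1:=y_1\mu_0^*/\mu_1,\qquad\eta_2:=y_2\mu_1/\mu_2,\qquad\{\cdots\}:=[\cdots]/\mu_0^*,\qquad \mathcal J:=\{\eta_1,\eta_2,x_3\}=M_2/\mu_2 .$$
Lemma 4.2 now says that $\{x_1,x_2,x_3\}$, $\{\eta_1,x_2,x_3\}$ and $\mathcal J$ differ from $1$ by $O(e_0)$, $O(e_1)$ and $O(e_2)$ respectively, and that
$$|\{\eta_2,x_2,x_3\}|\lesssim Se_1,\quad|\{\eta_1,x_1,x_3\}|\lesssim e_1,\quad|\{\eta_1,\eta_2,x_2\}|+|\{\eta_1,x_*,x_1\}|\lesssim e_2. \tag{4.6}$$
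If $0$ is faint, then $n_1=1$ and the first entries of all $\xi_j$ vanish. In that case $\{x_1,x_2,x_3\}$ never occurs below, and we read $e_0$ as $0$.

Take a column in which $y_0$ ranges over an $\iota$-cube, $\eta$ over an $R_1\times R_2$ rectangle, and $x_3$ over one period. By Lemma 4.3, $\langle G\mathcal J\rangle$ is $1+o(1)$ times the ordinary mean of $G(y',x_3)$ on $D\times I$. Also $1\le 2\mathcal J+O(\mathfrak d/w_2)$. The Cauchy–Schwarz inequality therefore gives, with normalised norms on $D\times I$,
$$\langle|G|e_j\rangle\lesssim\sigma_j\big(\|G\|_2+(\sigma_j+\sigma_2)\|G\|_\infty\big). \tag{4.7}$$
Fix a non-negative smooth bump $\chi(\eta)$ adapted to the rectangle.

*Step 1: each wave correlates with a wave in $\eta$.* Put $E_j:=\exp\big(\mathrm i\,\xi_j\cdot((x_1,x_2)-\eta)\big)$. We claim that
$$\sum_j|\langle\chi b_jE_j\mathcal J\rangle|\gtrsim1. \tag{4.8}$$
For $t$ in the $j$-th interval of length $R_2$, define
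$$a(y',t):=\int_JK_\iota(x_3-t)\,E_j\,\partial_{y_3}x_3\,dy_3,$$
where $K_\iota$ is now one-dimensional.

Every line in the $y_3$-direction crosses $\{|x_3-t|\le\iota\}$ with net multiplicity one. On average, such a crossing has length at most $N^C\iota$, so $E_j$ is almost constant during it. Moreover, $\partial_{y_3}x_3$ is a local average of $M_2$, whose negative part is $O(\mu_2\mathfrak d/w_2)$. Thus backtracking contributes $O(\sigma_2^2)$ on average. Consequently $|a|=1+o(1)$ in the mean.

We show that $a$ is almost constant on each of these intervals times $D$. Here all estimates are in $L^1$ and are averaged over $j$. Derivatives are estimated by (W1) after mollification at scale $\iota^2$, which changes the functions negligibly.

The function $a$ is the pushforward of $E_j\mathcal J$. Its $\eta_2$-derivative is the pushforward of $\{\eta_1,E_j,x_3\}$, which has mean $O(\bar\sigma)=o(1/R_2)$. Its variation in $y_0$ is negligible. So we may replace $a$ by its average against a bump $\chi_2(\eta_2)$.

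In this average, $\mathcal J$ can be replaced with error $o(1)$ by either $\{\eta_1,x_2,x_3\}$ or $\{\eta_1,x_*,x_3\}$.

- After the first replacement, the $\eta_1$-derivative is the pushforward of $\{\chi_2E_j,x_2,x_3\}$. Its mean is $O(\tilde\sigma)=o(1/R_1)$.
- After the second, the $t$-derivative is the pushforward of $\{\eta_1,x_*,\chi_2E_j\}$. Since $x_*$ is a convex combination of $x_2$ and $\eta_2$, (4.6) bounds its mean by $O(\sigma_2)=o(1/R_2)$.

The one-dimensional Poincaré inequality, applied in each variable, shows that $a$ is close to a constant for most $j$. That constant has modulus $1+o(1)$. This proves (4.8).

*Step 2: different waves are almost orthogonal.* Choose unimodular $c_j$ with $c_j\langle\chi b_jE_j\mathcal J\rangle\ge0$. Consider the phases
$$\Theta=\pm\xi_j\cdot(x_1,x_2)-\xi_l\cdot\eta$$
for which $v:=\pm\xi_j-\xi_l$ is non-zero. Write $v=2\pi\lfloor N^\delta\rfloor(k_1/R_1,k_2/R_2)$. By (4.6),
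$$\{\Theta,x_2,x_3\}=v_1\mathcal J+O(e_0+Se_1+e_1+e_2),\qquad\{\eta_1,\Theta,x_3\}=v_2\mathcal J+O(e_1+e_2).$$
Each error is a sum of boundedly many functions independent of $l$, with bounded scalar coefficients.

Choose $i\in\{1,2\}$ with $|k_i|$ largest, and integrate by parts using the $i$-th identity. This expresses $\langle\chi b_je^{\mathrm i\Theta}\mathcal J\rangle$ as $(\mathrm i/v_i)\langle(\partial_i\chi)b_je^{\mathrm i\Theta}\mathcal J\rangle$ plus errors carrying the factor $1/v_i$. Each repetition gains $N^{-\delta}$, so after $C/\delta$ repetitions only the errors remain.

Sum over $l$ with coefficients $c_l$. For each $j$, the errors are then multiplied by trigonometric polynomials $G$ in $\eta$ with coefficients $O(R_i/|k|)$. These satisfy
$$\|G\|_2\lesssim R_i\sqrt{\log N},\qquad\|G\|_\infty\lesssim R_in_1\log N .$$
By (4.7) and the choice of $R_1,R_2$, the total over all $j,l$ is $O(N^{-2\delta}\log N)$.

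Now put
$$\Psi:=\chi\sum_l\frac{c_le^{-\mathrm i\xi_l\cdot\eta}}{-\mathrm i\,\xi_{l,2}},\qquad\psi:=\partial_{\eta_2}\Psi .$$
The terms containing $\partial_2\chi$ are bounded in the same way, with an extra factor $1/R_2$. Together with (4.8), this gives $|\langle\psi\varphi\mathcal J\rangle|\gtrsim1$.

*Step 3: the volume identity.* Let $B(x_3)$ be a cut-off in $I$ which equals $1$ on the support of $\varphi$ and has $|B'|\lesssim1/(TR_2)$. Then $\langle\psi B\mathcal J\rangle$ is negligible. By (4.7),
$$\langle(|\psi|+|\Psi|)e_2\rangle\lesssim\sigma_2\sqrt T\lesssim N^{-2\delta}.$$
Since $\rho=1+N^{-\delta}\varphi$, it follows that $|\langle\psi B\rho\rangle|\gtrsim N^{-\delta}$.

On the other hand, $\rho$ may be replaced by $[y_1,y_2,y_3]$. Integration by parts and Lemma 4.2 give
$$N^{-\delta}\lesssim\frac{\mu_2}{\mu_1}\big|\langle\Psi B'\,[y_1,x_3,y_3]\rangle\big|\lesssim\frac{\mu_2^2}{\mu_1}\cdot\frac{\sigma_2\sqrt T}{TR_2}.$$
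Squaring proves the lemma. ∎

### Proof of Proposition 3.1.

We show that
$$m_2^3\gtrapprox N^3\,m_2^{(d-3)/(d-1)}. \tag{4.9}$$
With (4.3), this gives $L\gtrapprox N^{3(d-1)/2d}$, a contradiction for small $\delta$.

First note that $\mu_0^*\gtrapprox m_2^{(d-3)/(d-1)}$. In Case A this follows from $\mu_0\gtrsim m_1^2/m_2$ and (4.3). In Case B it follows from Lemma 4.4(d) and (4.3). Hence (4.9) is implied by $m_2^3\gtrapprox N^3\mu_0^*$.

*Suppose that $2$ is faint.*

- In Case B, part (a) gives $m_1\lessapprox m_2^2N^{-2}$. With (4.3), this is stronger than (4.9).
- In Case A with $1$ not faint, parts (a) and (b) give $m_0\lessapprox m_2^3N^{-3}$.
- In Case A with $1$ faint, part (b) gives $m_0^4\lessapprox m_1^6N^{-6}\le m_0^3m_2^3N^{-6}$.

*Suppose that $2$ is not faint.* We check that $1$ is not faint, that $\bar\sigma\lessapprox\sigma_2$, and that $\tilde\sigma\lessapprox S\sigma_2$.

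- In Case A, part (c) gives $(\mu_1^*/m_1)^2\gtrapprox\mu_2/m_2\geq\sigma^2$. So $1$ is not faint, $\sigma_1\lessapprox\sigma_2$ and $S\gtrapprox1$. Also $\sigma_0\lesssim\sigma$.
- In Case B, we have $\sigma_1\lesssim\sigma$, $S\gtrsim m_0/\mu_0^*\gtrsim1$ and $\sigma_0\lessapprox\sigma(m_0/\mu_0^*)^{1/2}$.

Lemma 4.5 now yields
$$\frac{\mu_2^3}{\mu_0^*}=S\,\frac{\mu_2^4}{\mu_1^2}\gtrapprox\sigma_2^{-6}\gtrapprox N^3\Big(\frac{\mu_2}{m_2}\Big)^3,$$
as required. ∎

## 5 Construction of homeomorphisms with prescribed density.

We prove Proposition 3.2, with fresh notation. Fix $\gamma\in(0,\frac1{100})$ with $(1+2\gamma)\frac{\theta(d-1)}{2d}<\alpha$, and then $\delta$ much smaller than $\gamma$. For an integer $N$, put
$$\sigma:=N^{-1/2-\gamma},\qquad\lambda:=\sigma^{-\theta/d}.$$
*Negligible* now means $O(N^{-20})$.

We work on $\mathbb R^d\setminus\{0\}$. Lengths near $x$, and near its image, are measured in units of $|x|$. All operations of the iteration take place on lengths of at most $N^Ce^{-N}$, on which this unit is essentially constant. Mollification is performed on dyadic shells with a partition of unity. The resulting commutators are exponentially small, and we omit them.

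A function $\phi$ is *$\ell$-smooth of size $B$* if $|D^j\phi|\le C_jB\ell^{-j}$ for all $j$. The default size is $1$. It has *flux* at most $F$ if $\phi=\operatorname{div}Y$ with $|Y|\le F$. We use two standard facts about $\ell$-smooth functions of size polynomial in $N$.

- If also $|\phi|\le B$, where $B\geq N^{-C}$, then $\phi$ is $\ell$-smooth of size $N^\delta B$. This follows by interpolation.
- Mollify $\phi$ at scale $N^{-\delta/2}\ell$, using a kernel with enough vanishing moments. Then the change is negligible, and its flux is a negligible multiple of $\ell$.

### 5.1 Preparations.

We will construct maps $f$ for which $u=f/\lambda$ has $d-1$ singular values close to $1$. To keep them there, fix an even integer $p\ge100/\delta$ and put
$$\mathsf X(G):=100\,G(G-I),\qquad\Phi(M):=\operatorname{tr}\mathsf X(MM^T)^p,$$
$$|E|_M:=|\mathsf X(MM^T)^{p/2-1}E|+|E\,\mathsf X(M^TM)^{p/2-1}|+\sigma|E| .$$
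If $M=\operatorname{diag}(a_i)$, put $\mathsf x_i:=\mathsf X(a_i^2)$ and $q_i:=\partial\Phi/\partial\log(a_i^2)$. Then
$$|E|_M^2\asymp\sum_{i,j}(\mathsf x_i^{p-2}+\mathsf x_j^{p-2}+\sigma^2)E_{ij}^2,\qquad d\Phi_M(WM)=d\Phi_M(MW)=2\sum_iq_iW_{ii}.$$
For our matrices, $a_d\asymp\sigma^\theta$ and $q_d/a_d$ is negligible, while $|q_i|\asymp|\mathsf x_i|^{p-1}$ for $i<d$.

**Lemma 5.1.** *For bounded $M$, and $|M-M'|\lesssim N^{-\delta}$,*
$$|d^2\Phi_M(E,E')|\lesssim|E|_M|E'|_M,\qquad\big||E|_M-|E|_{M'}\big|\lesssim N^{\delta/10}|M-M'|_M\,|E| .$$

*Proof.* Take $M$ diagonal. The first variation of the $(i,j)$ entry of $\mathsf X(MM^T)$ is $O(|E_{ij}|+|E_{ji}|)$. The second variation of its $(i,i)$ entry is $O(\sum_j(E_{ij}^2+E_{ji}^2))$. This gives the first inequality.

For the second, put $\Delta=M'-M$ and $s=p/2-1$, and expand the difference of the $s$-th powers. In each product of entries, choose the index $i$ with largest $|\mathsf x_i|$. The product is bounded by $(|\mathsf x_i|+N^{-\delta})^{s-1}$ times the size of the $i$-th row and column of $\Delta$. This is $O(\sigma^{-1/s}|\Delta|_M)$. ∎

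The next lemma removes small errors in the Jacobian. As always, $f=\lambda u$.

**Lemma 5.2.** *Let $Du$ and $\varrho\asymp1$ be $\ell$-smooth. Suppose that $\det Df-\varrho$ has flux at most $\varepsilon\ell$, where $\sigma^2\le\varepsilon\le N^{-1/2}$. Then there is $u'$ with $|u'-u|\le\ell$ and $|Du'-Du|\lessapprox\varepsilon$, such that $\det Df'-\varrho$ has flux $\lessapprox\varepsilon^2\ell$. Moreover, $Du'$ is $N^{-\delta}\ell$-smooth, with constants depending only on $\sup|Du|$.*

*Proof.* Put $J=\det Df$ and write $J-\varrho=\operatorname{div}Y$. Mollifying $Y$ at scale $N^{-\delta/2}\ell$ changes $\operatorname{div}Y$ negligibly, in size and in flux. So we may assume that $Y$ is mollified. In particular $|J-\varrho|\lessapprox\varepsilon$.

Put $w=-Y/\varrho$. The Jacobian of $f\circ(\mathrm{id}+w)$ equals
$$J+\operatorname{div}\int_0^1\big(J\circ(\mathrm{id}+sw)\big)\operatorname{adj}(I+sDw)\,w\,ds .$$
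The integral differs from $-Y$ by $\lessapprox\varepsilon^2\ell$. Finally mollify the composition at scale $N^{-\delta}\ell$. The determinant is a divergence, so this adds negligible flux. ∎

**Lemma 5.3.** *For every $\varepsilon>0$ there is a bilipschitz homeomorphism $G$ fixing $0$ such that $G_\sharp\rho-1$ has flux at most $\varepsilon$. The upper and lower bounds of $G_\sharp\rho$ are independent of $\varepsilon$.*

*Proof.* A radial bilipschitz map makes the mean of $\rho$ equal to $1$ on every ball about $0$. Rescale a dyadic shell to unit size and lay a fine grid on it. A suitable permutation of the grid cubes makes $\rho-1$ as small as we wish in the weak topology, with a mesh independent of the shell.

Adjacent cubes can be exchanged, up to arbitrarily small measure, by a volume preserving diffeomorphism supported in their union; see [4]. Only finitely many permutations occur, so the bilipschitz constants are uniform over the shells.

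Bogovskiĭ's right inverse of the divergence [3] maps mean-zero functions in $L^{2d}$ of the shell boundedly into $W_0^{1,2d}$, and hence compactly into $C_0$. It therefore turns weak smallness into small flux. ∎

We may thus fix a large $N_0$ and assume that $\rho-1$ has flux at most $e^{-2N_0}$.

### 5.2 The iteration.

Put $m:=\lceil1000/\delta\rceil$. The steps $n=0,1,\dots$ are divided into *epochs* $N=N_0,N_0+1,\dots$ of $10m$ steps each. Put $\ell_0:=e^{-N_0}$ and $\ell_{n+1}:=N^{-\delta}\ell_n$.

In each epoch, step number $5m$ is a *bending step*, step number $6m+1$ is a *twisting step*, and the others are *balancing steps*. Between epochs, $f$ is unchanged and $u=f/\lambda$ is rescaled.

Arrange the balancing steps in groups of $C_0=C_0(d)$ consecutive steps. For each group, cover the space by balls of radius $N^{100}\ell$, where $\ell$ is the first scale of the group. Split the cover into $C_0$ families whose tenfold dilates are disjoint, and assign one family to each step. Left-over steps receive no balls. Put $h:=N^{10C_0\delta}$.

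Step $n$ comes with a random diffeomorphism $\Theta_n$ which moves points by at most $N\ell_n$. It is the identity in a bending step and is deterministic in a twisting step. Its law is fixed $m+1$ steps in advance. Define
$$\mathcal A_n\phi:=\mathbb E(\Theta_n)_\sharp\phi,\qquad\varrho_n:=\mathcal A_n\mathcal A_{n+1}\cdots\mathcal A_{n+m}\,\rho .$$
Then $\mathcal A_n\varrho_{n+1}-\varrho_n$ has flux $O(N\ell_{n+m+1})$, and $\varrho_n\to\rho$ weakly. We check below that $\varrho_n\asymp1$ and that $\varrho_n$ is $N^{2\delta}\ell_n$-smooth.

We maintain three properties of $u_n=f_n/\lambda$.

- **(H1)** $Du_n$ is $\ell_n$-smooth, with constants independent of $n$. Also $\Phi(Du_n)\le3$, and exactly one singular value is smaller than $\frac12$.
- **(H2)** $\det Df_n-\varrho_n$ has flux at most $\sigma^2\ell_n$.
- **(H3)** The line $\nu_n(x)$ in the target belonging to the smallest singular value satisfies
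$$\angle\big(\nu_n(x),\nu_n(x')\big)\le\sigma N^{\gamma/2}\big(|x-x'|/\ell_n\big)^{\gamma/8}.$$

By interpolation, (H1) and (H2) imply $\det Df_n\asymp1$.

Every step ends with Lemma 5.2, applied with $\varepsilon\lessapprox\sigma^2$. This restores (H2) and the smoothness in (H1). To restore (H3), it suffices to prove the old bound up to a constant factor before that correction. Indeed, passing to $\ell_{n+1}$ gains $N^{\delta\gamma/8}$, and the correction changes $Du$ by only $N^{C\delta}\sigma^2$.

In step $n$ we select one outcome of $\Theta_n$. A *history* is a sequence of points with $x_j=\Theta_j(x_{j+1})$. Along it, put
$$M_j:=Du_j(x_j),\qquad E_j:=M_{j+1}-M_j .$$
Consider all histories which pass at time $n$ through a set of diameter at most $N^{200}\ell_n$. By (H1), their matrices $M_{n-m}$ agree up to $N^{-100}$. We call one of these the *frozen matrix* $A$ of the set. The law of $\Theta_{n+m+1}$ is defined using matrices frozen at time $n$.

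An increment $E$ is *minor* for $A$ if
$$|E|\le N^{-\delta},\qquad|E|_A\le N^{-1/2-\delta},\qquad\text{and}\quad|d\Phi_A(E)|\le N^{-1-\delta}\ \text{ when }\Phi(A)\ge\tfrac12 .$$

We show below that balancing steps have minor increments, and that all other increments are $O(N^{-1/2})$. By Lemma 5.1 and induction, a minor increment then has norm $O(N^{-1/2-\delta/2})$ with respect to each $M_j$ within $O(m)$ steps. In particular, during a balancing step we may assume on each dilated ball that
$$Du_n=A+\Delta,\qquad|\Delta|\lesssim N^{-\delta},\qquad|\Delta|_A\lesssim N^{-1/2}. \tag{5.1}$$

### 5.3 Balancing steps.

Work in one dilated ball, with $\ell_n=1$ and coordinates $x=(x',t)$ in which $A$ is diagonal. Call a matrix $W$ *admissible* if
$$|W|\lesssim N^{-2\delta},\qquad|W|_A\lessapprox\sigma,\qquad\text{and}\quad\Big|\sum_iq_iW_{ii}\Big|\lessapprox\sigma^2\ \text{ when }\Phi(A)\ge\tfrac12 .$$
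We have
$$|WW'|_A\lesssim|W|_A|W'|+|W||W'|_A,\qquad\Big|\sum_iq_i(WW')_{ii}\Big|\lesssim|W|_A|W'|_A. \tag{5.2}$$
Thus maps with differential $I+W$, $W$ admissible, are closed under boundedly many compositions.

**The random diffeomorphism.** For $d\ge4$, our boxes are the slabs of height $1/\sigma$ in $t$. We put $V_\vartheta:=b(t)\vartheta$, where $\vartheta\in\mathbb R^d$ and $b$ is a bump equal to $1$ on the slab.

For $d=3$, order the coordinates so that $|q_1|\ge|q_2|$. Put $q:=q_2/q_1$ if $\Phi(A)\ge\frac12$, and $q:=1$ otherwise. If $|q|<\sigma^2h^2N^{10\delta}$, replace $q$ by this last number. For $1\le s\le|q|^{-1/2}$, use boxes with sides
$$\sigma^{-1}|q|^{-1/2},\qquad\sigma^{-1},\qquad\sigma^{-1}s|q|^{1/2}. \tag{5.3}$$
Let $b$ be an even product bump, equal to $1$ on the box and supported in its double. In coordinates centred on the box, put
$$V_\vartheta:=(\partial_2\psi,\,-q^{-1}\partial_1\psi,\,\vartheta_3b),\qquad\psi:=(\vartheta_1x_2-q\vartheta_2x_1)\,b .$$
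This field equals $\vartheta$ on the box and satisfies $\partial_1V_1+q\partial_2V_2=0$.

Suppose that $|\vartheta_1|,|\vartheta_3|\le s|q|^{1/2}$ and $|\vartheta_2|\le s$. Then $|V|\lesssim s$. All entries of $DV$ are $O(\sigma)$, except for $\partial_2V_2$ and $\partial_3V_2$, which are $O(\sigma|q|^{-1/2})$. Since $\mathsf x_2^{p-2}\lessapprox|q|$, the matrix $h\,DV$ is admissible.

In either dimension, tile the space by boxes $B$, with $s=|q|^{-1/2}$ if $d=3$. Put
$$\Theta_n:=\mathrm{id}+\omega_0\sum_BV_{B,\vartheta_B}.$$
The $\vartheta_B$ are independent, with a fixed smooth density rescaled to the ball of radius $h$. The cut-off $\omega_0$ equals $1$ on the doubled ball and varies on the scale of its radius.

Where $\omega_0=1$, the operator $\mathcal A_n$ is a convolution with the density of $\vartheta_B$, applied to a bounded function. It therefore produces $h$-smooth functions. Every point lies in a ball of the next complete group of steps. The maps preceding that step are smooth on lengths of at least $N^{2\delta}\ell_n$, and all the maps have Jacobian $1+o(1)$. This proves our claims about $\varrho_n$.

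**Lemma 5.4.** *Under (5.1), a balancing step can be performed with minor increments and with $|u_{n+1}-u_n|\le N^C\ell_n$.*

*Proof.* Write $u_n=(y,z)$ with $y\in\mathbb R^{d-1}$, and translate so that $z=0$ at the centre of the ball. By (5.1), $(y,t)$ is a system of coordinates on the ball. In it, write $z=Z(y,t)$, and denote the pushforward of a density $\phi$ by $\hat\phi$. Then
$$\widehat{\det Df_n}=\sigma^{-\theta}\partial_tZ,$$
and $\nu_n$ has direction $(-\nabla_yZ,1)$ up to $O(\sigma^\theta)$.

*Step 1: further displacements when $d=3$.* For $d\geq4$, put $\Psi=\mathrm{id}$ and $\mathcal K=\mathrm{id}$.

For $d=3$, let $s_1=|q|^{-1/2}$ and $s_{l+1}=N^{-\delta}s_l$, continuing while $s_l\ge1$. There are boundedly many levels $l$. In the coordinates $(y,t)$, let $v_l$ be the convolution of $V_{(0,s_l,0)}$ with white noise, divided by the square root of the volume of the box (5.3).

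The field $v_l$ is stationary and Gaussian, and it has no $t$-component. At a given point its two components are independent, and the second has variance $\asymp s_l^2$. Split the white noise into boxes. Condition each piece to satisfy the bounds for $V$ with an additional factor $\log N$. This changes all mean fluxes below by less than any power of $N$.

Put $\Psi_l:=\mathrm{id}+\omega_lv_l$, where $\omega_l$ is a cut-off on the scale of the ball which equals $1$ on a comparable neighbourhood of the support of $\omega_{l-1}$. The mean pushforward depends only on the one-point law. Up to negligible flux it is therefore
$$\mathcal K_l:=\mathbb E\big(y\mapsto y+\omega_l(y,t)\,\mathsf g_l\big)_\sharp ,$$
where $\mathsf g_l$ is a single symmetrically truncated Gaussian vector. Where $\omega_l=1$, this is a convolution independent of $t$. Let $\Psi$ and $\mathcal K$ be the compositions of the $\Psi_l$ and of the $\mathcal K_l$, with $l=1$ acting first.

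*Step 2: choosing the outcomes.* We claim that $\Theta=\Theta_n$ and $\Psi$ can be chosen so that
$$\Psi_\sharp\widehat{\Theta_\sharp\varrho_{n+1}}-\mathcal K\widehat{\mathcal A_n\varrho_{n+1}}=\operatorname{div}_yX+\partial_tX',\qquad|X'|\lessapprox1,$$
and so that, on every $t$-interval of length at most $\sigma^{-5}$,
$$\Big|\int\operatorname{div}_yX\,dt\Big|\lessapprox\sigma^{1-\theta},\qquad\Big|\int X\,dt\Big|\lessapprox\sigma^{-3}. \tag{5.4}$$
All fluxes here come from the local formula
$$(\mathrm{id}+v)_\sharp\phi-\phi=-\operatorname{div}\int_0^1(\mathrm{id}+sv)_\sharp(\phi v)\,ds .$$
They are $1$-smooth of polynomial size. So it suffices to verify (5.4) at polynomially many points.

For $d\ge4$, we have $|X|\lessapprox1$. The field $X$ has mean zero, and its range of dependence in $t$ is $O(1/\sigma)$. Hoeffding's inequality and a union bound give integrals $\lessapprox\sigma^{-1}(\sigma^{-4})^{1/2}=\sigma^{-3}$. Interpolation gives the same bound for the divergence.

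For $d=3$, we choose $\Theta$ first and then $\Psi_1,\Psi_2,\dots$. Within each level, split the boxes into boundedly many well separated classes, and treat the classes in turn.

Fixing the variables of one class changes the conditional mean by a sum of independent terms of mean zero, one for each box. Each term is a bounded function supported near its box, followed by the convolutions of the later levels. By (5.3), its integral in $t$, taken before these convolutions, has $L^2(\mathbb R^2)$-norm
$$\lesssim\sigma^{-1}s|q|^{1/2}\cdot\sigma^{-1}|q|^{-1/4}.$$

The later convolutions spread the variable $y_2$ over a length $\gtrapprox s$. On our smooth functions, evaluation at a point after these convolutions is therefore, up to negligible error, a functional of norm $\lessapprox s^{-1/2}$.

Order the boxes by $t$ and apply Lemma 2.1. We obtain an outcome for which all partial sums are
$$\lessapprox\sigma^{-2}\big(s|q|^{1/2}\big)^{1/2}\le\sigma^{-2}.$$
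The corresponding fluxes are larger by a factor $\lessapprox s\le1/\sigma$, and we balance them simultaneously. At any point only boundedly many boxes are partly integrated, and their contributions satisfy the same bounds. Summing over classes and levels proves (5.4).

Let $R$ be the average of $X$ in $t$ against a bump of width $\sigma^{-5}$, and put
$$S:=X'+\int_{-\infty}^t\operatorname{div}_y(X-R).$$
Both are supported inside the dilated ball, and
$$\operatorname{div}_yX+\partial_tX'=\partial_tS+\operatorname{div}_yR,\qquad|R|\lessapprox\sigma^2,\qquad|S|\lessapprox\sigma^{1-\theta}.$$
By interpolation, $\sigma^\theta S$ is $1$-smooth of size $\lessapprox\sigma$.

*Step 3: the new map.* Put $Z':=\mathcal KZ+\sigma^\theta S$. Writing $\Psi(y,t)=(\Psi_t(y),t)$, define
$$u'(x):=\big(\Psi_t(y),\;Z'(\Psi_t(y),t)\big).$$
It agrees with $u_n$ near the boundary of the dilated ball. In the coordinates $(\Psi_t(y),t)$, the Jacobian density of $\lambda u'$ is $\sigma^{-\theta}\partial_tZ'$.

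The commutator $\partial_t\mathcal K_lZ-\mathcal K_l\partial_tZ$ has flux $-\mathbb E\big[\mathsf g_l\,(\mathrm{id}+\omega_l\mathsf g_l)_\sharp(Z\partial_t\omega_l)\big]$. This is $O(N^{-90})$, since $\mathbb E\mathsf g_l=0$ and $Z\partial_t\omega_l$ is bounded with gradient $O(N^{-100})$. Hence (H2) and Step 2 show that $\det D(\lambda u')-\Theta_\sharp\varrho_{n+1}$ has flux $\lessapprox\sigma^2$. We obtain $u_{n+1}$ by applying Lemma 5.2 to $u'\circ\Theta$ and $\varrho_{n+1}$.

Up to a smooth error of size $\lessapprox\sigma$, the gradient $\nabla_yZ'$ is an average of translates of $\nabla_yZ$ by distances at most $N$. So (H3) persists up to a constant factor. Also, by (H3), passing from $\nabla_yZ$ to $(\nabla_yZ')\circ\Psi$ makes a change $\lessapprox\sigma N^{5\gamma/8}$. This change affects only the last row of the differential, and it is minor.

Up to $O(\sigma^\theta)$ in the last row, the remaining changes in the differential come from the admissible matrices $D\Theta-I$ and $D\Psi-I$. By (5.1) and (5.2), they have size $O(N^{-2\delta})$ and $A$-norm $O(N^{-1/2-2\delta})$. When $\Phi(A)\geq\frac12$, their contribution to $d\Phi_A$ is $\lessapprox\sigma N^{-1/2}=N^{-1-\gamma}$. The total increment is therefore minor. ∎

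### 5.4 Bending and twisting steps.

The normalisation $\lambda$ grows by a factor $1+\kappa$ per epoch, where $\kappa\asymp1/N$. The two remaining steps make the singular values follow it.

Choose $c_0>0$ so that $\Phi\in[\frac12,3]$ and $\min_iq_i>-2c_0$ together imply $\sum_iq_i\ge c_0$. This is possible because $\max_i|q_i|\asymp1$ in that range.

**Lemma 5.5.** *Given a constant $C_1$, the two steps can be performed with increments $O(N^{-1/2})$ and displacements at most $N^C\ell_n$. Along every history, their combined effect on $\Phi$ is at most $o(1/N)$. It is at most $-C_1/N$ if $\min_iq_i\le-2c_0$.*

*Proof.* Let $n$ be the bending step, and put $H:=N^{10}\ell_n$ and $R:=N^{20}\ell_n$. A target ball of radius $O(R)$ has preimage of diameter at most $N^{30}\ell_n$, so it has a frozen matrix.

Cover the target by balls of radius $\asymp R$ with bounded overlap, and let $\Sigma$ be the union of their boundary spheres. For a small constant $c$, call a point *deep* if its distance from $\Sigma$ is at least $4cR$. A segment meets the $8cR$-neighbourhood of one sphere in length $O(\sqrt cR)$. So every segment of length $R$ contains the centre of a deep ball of radius $4cR$.

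We first arrange a gain at the points which are not deep, at the expense of the deep ones. We then repay this inside the components of the complement of $\Sigma$.

*The gain near $\Sigma$.* Let $y$ be a point with $q_1:=\min_iq_i\le-c_0$, and use the singular coordinates of its frozen matrix. Choose a bump $V_1$ on a thin tube through $y$ in the direction $e_1$. We can arrange that $\partial_1V_1\ge1$ near $y$, and that $\partial_1V_1<0$ only at deep points.

Split $V_1$ smoothly into boundedly many pieces of diameter at most $cR$. From each piece subtract a translate of it in the direction $e_d$ which is supported on deep points. The new $V_1$ has integral zero on all lines parallel to $e_d$. Hence $V_d:=-\int\partial_1V_1\,dy_d$ completes it to a compactly supported divergence-free field with bounded derivative.

At points which are not deep, $\sum_iq_i\partial_iV_i$ is non-positive up to negligible error, and near $y$ it is at most $-c_0/2$. Sum these fields over such points $y$ in a net of mesh $c'R$, with $c'$ small. Compose $u_n$ with the flow for time $C/N$, where $C$ is large.

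This gives the assertion at points which are not deep. At deep points it costs at most $C_2/N$. The cost is $o(1/N)$ unless $\min_iq_i\le-c_0+o(1)$.

*Repayment.* Consider a component with $q_1=\min_iq_i\le-c_0/2$. Let $q_2$ be the second smallest of $q_1,\dots,q_{d-1}$. Take a cut-off $\omega$ which equals $1$ near the deep part of the component and is supported at distance at least $cR$ from $\Sigma$. Put $\tau:=C_3/N$, where $C_3$ is large.

Suppose first that $q_2>q_1/2$. For a small fixed angle $\phi$, let $\zeta=e_1\cos\phi+e_2\sin\phi$ and $\zeta^\perp=-e_1\sin\phi+e_2\cos\phi$. Then
$$Q:=\sum_iq_i\zeta_i^2\le q_1/2,\qquad Q':=\sum_iq_i\zeta_i\zeta_i^\perp\asymp1 .$$
With $\vartheta:=\zeta\cdot y/H$, consider the field
$$\omega\sqrt{2\tau}\,H\sin\vartheta\;e_d-\omega^2\tau H\,\frac{Q}{4Q'}\sin2\vartheta\;\zeta^\perp .$$
Each summand is divergence-free when $\omega$ is constant. Placing the cut-offs on antisymmetric potentials makes the field exactly divergence-free, and changes its derivative by $O(H/R)$. Compose with its time-one flow. At the frozen matrix, the change of $\Phi$ is
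$$\omega^2\tau Q\,(2\cos^2\vartheta-\cos2\vartheta)+o(1/N)=\omega^2\tau Q+o(1/N).$$

Suppose instead that $q_2\le q_1/2$. On this component, define the map for the twisting step $n'=n+m+1$ by
$$\Theta_{n'}(x):=x+\omega(u_n(x))\sqrt\tau\,h\ell_{n'}\,(e_1\cos\vartheta+e_2\sin\vartheta),\qquad\vartheta:=\frac{x_d}{h\ell_{n'}} .$$
At that step we replace $u_{n'}$ by $u_{n'}\circ\Theta_{n'}$. At the frozen matrix, the change of $\Phi$ is
$$\omega^2\tau\,(q_1\cos^2\vartheta+q_2\sin^2\vartheta)+o(1/N).$$

Both changes are at most $\omega^2\tau q_1/2+o(1/N)$. A history meets at most one of these two perturbations. Before it does, its matrix differs from the frozen one by $O(N^{-1/2-\delta/2})$ in the norm $|\cdot|_A$. By Lemma 5.1, the computations therefore hold at the actual matrix with error $o(1/N)$. A sufficiently large $C_3$ gives the required gain.

The target flows preserve volume, and the twist is already built into $\varrho_{n'}$. So Lemma 5.2 applies after both steps. The flows change the differential by $O(N^{-1/2})$ on lengths of at least $H$. The twist merely composes $\nu$ with $\Theta_{n'}$, up to $O(\sigma^\theta)$. Thus (H3) persists up to a constant factor. ∎

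### Proof of Proposition 3.2.

For $n<0$, let $u_n$ be the linear map $\operatorname{diag}(1,\dots,1,\sigma^\theta)$. It supplies the first frozen matrices. For these matrices $\Phi<\frac12$, so the random fields have size $\lessapprox1$, derivative $\lessapprox\sigma$ and, choosing the density of $\vartheta_B$ even, mean zero. Hence $\varrho_0-1$ has flux $\lessapprox\sigma\ell_0$. Two applications of Lemma 5.2 give a map $u_0$ satisfying (H1)–(H3).

It remains to propagate the bound on $\Phi$. During an epoch, $\Phi$ and the $q_i$ change by $o(1)$ along each history. Suppose that $\Phi\ge1$ at the start of the epoch.

- By Lemma 5.1, each minor increment changes $\Phi$ by $O(N^{-1-\delta/2})$.
- The final rescaling changes it by $-2\kappa\sum_iq_i+O(N^{-2})$.
- The two remaining steps are covered by Lemma 5.5.

If $\min_iq_i>-2c_0$, the rescaling makes the total change negative. Otherwise Lemma 5.5 does, provided that $C_1$ is large. Thus $\Phi\le2$ throughout. Since the increments are small, exactly one singular value stays near $0$. The induction is complete.

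Each $f_n$ is a local diffeomorphism of $\mathbb R^d\setminus\{0\}$. It is close to the initial linear map relative to $|x|$, so it is proper and has degree one. Hence it is a diffeomorphism. By (H1) and Cramer's rule,
$$\operatorname{Lip}f_n\lesssim\lambda,\qquad\operatorname{Lip}f_n^{-1}\lesssim\lambda^{d-1}\le N^\alpha .$$
The maps converge to a limit $f$, with $|f(x)-f_n(x)|\le N^C\ell_n|x|$.

Given distinct $x,x'\in B(0,R)$, take the first $n$ for which $N^{C+\alpha+1}\ell_n\le|x-x'|/R$. Then $N\lesssim\log(4R/|x-x'|)$, and comparison with $f_n$ gives (3.2). In particular $f$ is a homeomorphism. The Jacobians $\det Df_n$ are bounded and converge weakly to $\rho$, so $f$ satisfies (1.1). Composing with the map of Lemma 5.3 completes the proof. ∎

## 6 Discussion and open problems.

In $\mathbb R^3$, the modulus singled out in [6] is exactly the borderline case. Both of our arguments lose a small power of $N$, so they do not decide it.

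**Question 6.1.** Is every separated net in $\mathbb R^3$ $\omega$-regular for $\omega(t)=t\log\frac1t$?

The obstruction in Lemma 4.5 uses about $\sigma^{-2}$ plane waves, whatever the dimension. The boxes in Lemma 5.4 have about $\sigma^{-2}$ degrees of freedom when $d=3$, which is why the bounds meet there. For $d\ge4$, the analogous boxes have about $\sigma^{1-d}$ degrees of freedom, and we used a random choice instead. We expect that the loss lies in this construction.

**Question 6.2.** For $d\ge4$, is every separated net in $\mathbb R^d$ $\omega_\alpha$-regular for all $\alpha>\frac{3(d-1)}{2d}$?
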